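# Entrainment in tridiagonal cooperative systems without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margaliot and Sontag proved that every bounded solution of a $T$-periodic system with totally positive variational equation converges to a $T$-periodic solution. They asked what survives under total nonnegativity. We show, with no irreducibility or observability assumption, that the period-to-period increments of every bounded solution are square summable, with a universal bound. The exponent 2 is optimal. Consequently every limit set consists of $T$-periodic solutions. We determine exactly which patterns of strict couplings force convergence to a single periodic solution. We also prove convergence, in every dimension, for periodic tridiagonal Kolmogorov systems and for neural chains with saturating activations.

## 1. Results

Consider
$$\dot x=f(t,x),\qquad f(t+T,x)=f(t,x),\qquad x\in\Omega\subset\mathbb R^n. \tag{1}$$
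A solution *converges* if $x(t)-p(t)\to0$ for some $T$-periodic solution $p$.

### Previous results

Smillie [7] (autonomous case) and Smith [8] proved that bounded solutions converge when the Jacobian is tridiagonal with positive sub- and superdiagonals. Margaliot and Sontag [5, §4] obtained this for totally positive variational equations with measurable coefficients. In [5, §5] they ask about the totally nonnegative case, in which the sub- and superdiagonals are only nonnegative.

The best general result I know is due to Weiss and Margaliot [10]. They prove convergence under total nonnegativity together with an observability condition: for every nonzero solution $z$ of the variational equation, $z_1$ or $z_n$ has only isolated zeros. Some extra condition is needed, because a nonconvergent three-dimensional example of Sontag and Wang [9] becomes tridiagonal when its variables are reordered.

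In Kolmogorov systems the couplings vanish on the boundary of the orthant. For autonomous tridiagonal Kolmogorov systems, Fiedler and Gedeon [1] proved convergence to the *set* of equilibria. For periodic ones, Gyllenberg and Wang [2] proved convergence for $n\le4$. For larger $n$ their result allows boundary limit sets containing cycles of fixed points. (I describe [1, 2] from memory. Neither is used in the proofs.)

### Hypothesis

Coordinate indices are called *sites*, and $|\cdot|$ is the maximum norm. Put
$$N_j(v)=|v_j|+v_{j-1}^++v_{j+1}^+,$$
where $s^+=\max(s,0)$ and terms with nonexistent sites are omitted.

Let $\Omega$ be compact, and let $f(\cdot,y)$ be integrable on $[0,T]$ for each $y$. Assume that there is a $T$-periodic $\ell_0\ge0$ with $L=\int_0^T\ell_0<\infty$ such that, for almost every $t$,
$$f_j(t,y)-f_j(t,y')\le \ell_0(t)\,N_j(y-y')\qquad(y,y'\in\Omega,\ 1\le j\le n). \tag{H}$$

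On a convex set, (H) holds if the Jacobian is tridiagonal, has nonnegative off-diagonal entries, and has entries bounded in modulus by $\ell_0$. By [5, §3], this is the totally nonnegative case with an integrable Lipschitz bound. We need neither differentiability of $f$ nor convexity or invariance of $\Omega$.

For a solution $x:[0,\infty)\to\Omega$, let $\omega$ be the set of limit points of the sequence $x(kT+\cdot)$ in $C([0,T],\mathbb R^n)$.

### New results

**Theorem 1.** *Assume (H), and let $x:[0,\infty)\to\Omega$ be a solution.*

*(a) With a constant depending only on $n$ and $L$,*
$$\sum_{k=0}^\infty\ \max_{0\le t\le T}|x(t+(k+1)T)-x(t+kT)|^2\le C(n,L)\,(\operatorname{diam}\Omega)^2 .$$

*(b) The set $\omega$ is nonempty, compact and connected, and consists of $T$-periodic solutions. They all have the same first component and the same last component.*

*(c) If $f$ is autonomous and $\ell_0>0$ is constant, then $\int_0^\infty|\dot x|^2dt\le C(n)\,\ell_0\,(\operatorname{diam}\Omega)^2$.*

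*(d) For each $n\ge3$ there is an autonomous $C^1$ example in which the series in (a) diverges when 2 is replaced by any smaller positive exponent.*

By (b), all solutions that remain in $\Omega$ converge if the periodic solutions with any prescribed end components form a totally disconnected set. The hypotheses of [5] and [10] force each such set to have at most one element, so their convergence statements follow.

For $k=j\pm1$, call the link $k\to j$ *strict* if the following holds for a set of times of positive measure: $f_j(t,y)\ne f_j(t,y')$ whenever $y,y'\in\Omega$ differ at site $k$ and agree at the other sites among $j-1,j,j+1$.

**Theorem 2.** *For a set $E$ of links, the following are equivalent.*

*(i) In every system satisfying (H) in which the links of $E$ are strict, every solution that remains in $\Omega$ converges.*

*(ii) From every site $2,\dots,n-1$, some directed path in $E$ leads to site $1$ or site $n$.*

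The next theorem covers two families in which all links may fail to be strict.

**Theorem 3.** *For every $n$, every bounded solution of each of the following $T$-periodic systems converges.*

*(a) The Kolmogorov system $\dot x_j=x_jg_j(t,x_{j-1},x_j,x_{j+1})$ on $[0,\infty)^n$. Here $g$ and $D_xg$ are continuous and, for some fixed signs $\nu_j=\pm1$,*
$$\nu_j\,\partial g_j/\partial x_{j+1}>0,\qquad \nu_j\,\partial g_{j+1}/\partial x_j\ge0\qquad(1\le j<n).$$

*(b) The neural chain*
$$\dot x_j=-d_j(t)x_j+a_j(t)\phi_{j-1}(x_{j-1})+c_j(t)\phi_j(x_j)+b_j(t)\phi_{j+1}(x_{j+1})+I_j(t).$$
*Here the coefficients are continuous, $d_j,b_j>0$, $a_j\ge0$, and the $\phi_j$ are nondecreasing and locally Lipschitz.*

### Method

We add a constant coordinate at each end of the chain and obtain a two-parameter family of periodic solutions $e$. The number of sign changes of $x-e$ can drop only boundedly often. We show that an increment of size $\delta$ forces a drop on a set of parameters of area at least a constant times $\delta^2$.

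The idea of using a two-parameter family of stationary solutions comes from the autonomous Lyapunov functions of Zelenyak [11] and of [1]. Tracing sign domains backward in time is classical; see Nickel [6] and Matano [3].

## 2. Counting sign changes

Rescale time so that $T=1$. This preserves $L$. Put
$$\ell=\ell_0+1,\qquad \lambda=\exp\Big(5\int_0^1\ell\Big)>100 .$$
Let $\mathcal U$ be the class of absolutely continuous vector functions $u$, indexed by a finite interval of sites, such that
$$-\ell N_j(-u)\le\dot u_j\le\ell N_j(u)\quad\text{a.e., for every }j.$$
This class contains all differences of solutions of (1). It is invariant under $u\mapsto-u$, integer time shifts, and reversal of the sites. By Gronwall's inequality,
$$|u(t)|\le\lambda^m|u(s)|\qquad\text{if }|t-s|\le m,\ m\in\mathbb N. \tag{2}$$

Each $u\in\mathcal U$ solves a linear system $\dot u=A(t)u$ in which $A$ is measurable and tridiagonal, with
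$$|A_{jj}|\le\ell,\qquad 0\le A_{j,j\pm1}\le\ell. \tag{3}$$
Indeed, where $\dot u_j>0$, put $\alpha=\dot u_j/N_j(u)$, $A_{jj}=\alpha\operatorname{sgn}u_j$ and $A_{j,j\pm1}=\alpha\mathbf 1_{\{u_{j\pm1}>0\}}$. Where $\dot u_j<0$, apply this formula to $-u$. Elsewhere take a zero row. Conversely, every solution of a system satisfying (3) lies in $\mathcal U$.

A *path* is a curve through points (site, time) made of finitely many moves. Each move either goes forward in time at a fixed site, or jumps instantaneously to a neighbouring site. At each time a path occupies an interval of sites. Hence two disjoint paths keep their left-right order throughout their common time interval.

**Lemma 1.** *Let $u\in\mathcal U$, $u_j(t)\ne0$, and $0\le t-s\le m\in\mathbb N$. There is a path from time $s$ to $(j,t)$ along which $u$ has the sign of $u_j(t)$ and modulus at least $\lambda^{-m}|u_j(t)|$.*

*Proof.* Suppose $u_j(t)>0$, and construct the path backward from $(j,t)$. Stay at the current site $k$ while all neighbouring values are less than $2u_k$. As soon as one is at least $2u_k$, jump to it.

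While we stay, $\dot u_k\le5\ell u_k$. So the current value multiplied by $\exp(5\int_\tau^t\ell)$ does not decrease as the time $\tau$ decreases, and it at least doubles at each jump. Since $u$ is bounded on $[s,t]$, there are finitely many jumps and the construction reaches time $s$. ∎

We call this path the *trace* of $(j,t)$.

For $\rho\ge0$, let $S_\rho(v)$ be the maximal length of a subsequence of entries of $v$ that alternate in sign and have modulus greater than $\rho$. Write $S=S_0$.

**Lemma 2.** *Let $u\in\mathcal U$.*

*(a) $S_{\lambda\rho}(u(k+1))\le S_\rho(u(k))$.*

*(b) Suppose that, at time $k+1$, the entries at sites $j'<j''$ exceed $\lambda\rho$ and no entry between them is below $-\lambda\rho$. Suppose that paths from time $k$ to $(j',k+1)$ and $(j'',k+1)$ carry values greater than $\rho$. If they start respectively left and right of a site $j$ with $u_j(k)<-\rho$, then*
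$$S_{\lambda\rho}(u(k+1))\le S_\rho(u(k))-2.$$

*(c) Suppose $|u_{i-1}|\le\beta$ on an interval of length at most $m\in\mathbb N$, or that $i$ is the first site and $\beta=0$. Let $d$ be the number of sites $\ge i$. Then $u_i$ cannot take alternating values of modulus greater than $\lambda^m\beta$ at $d+1$ increasing times of that interval.*

*Proof.* At time $k+1$, group the entries of modulus greater than $\lambda\rho$ into maximal runs of equal sign. Choose one entry in each run and trace it to time $k$. Consecutive traces carry opposite signs, so they are disjoint and keep their order. This proves (a).

In (b), the sites $j'$ and $j''$ belong to the same run. Use the two given paths for this run, and insert $j$ between their starting sites. This gives two additional alternating entries at time $k$.

For (c), let the times be $t_1<t_2<\cdots$, and trace each $(i,t_r)$ to the beginning of the interval. These traces avoid site $i-1$, so they stay in sites $\ge i$. At time $t_r$ the $r$-th trace occupies site $i$. The next trace is disjoint from it and therefore lies to its right. Thus the starting sites strictly increase. ∎

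In particular, an end component of a function in $\mathcal U$ with $d$ sites changes sign at most $d-1$ times.

**Lemma 3.** *If $v\in\mathcal U$ is 1-periodic, its first component either vanishes identically or never vanishes.*

*Proof.* Number the sites $1,\dots,d$. If the claim fails, we may assume $v_1(t_0)=0<v_1(t_1)$ with $t_0<t_1<t_0+1$. Choose a linear system (3) for $v$, and let $\psi$ solve it with $\psi(t_0)=(1,\dots,1)$. Then $\psi$ stays positive, and $v-\rho\psi\in\mathcal U$.

For small $\rho>0$, the function $v_1-\rho\psi_1$ is negative at $t_0+k$ and positive at $t_1+k$, for $0\le k\le d$. This contradicts Lemma 2(c). ∎

## 3. The square-summability estimate

Let $R=\operatorname{diam}\Omega$, and translate so that $\Omega\subset[-R,R]^n$. Extend $x$ to sites $0,\dots,n+1$ by $x_0=x_{n+1}=0$.

### 3.1 Periodic comparison functions

**Lemma 4.** *For every $1\le i\le n$ and $\xi\in\mathbb R^2$, there is a 1-periodic function $e=(e_0,\dots,e_{n+1})$ such that $x-e\in\mathcal U$ and $(e_{i-1}(0),e_i(0))=\xi$.*

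*Proof.* Following McShane [4], define for $y\in\mathbb R^n$
$$F_j(t,y)=\inf_{w\in\Omega}\big[f_j(t,w)+\ell_0(t)N_j(y-w)\big].$$
By (H), $F$ extends $f$. Since $N_j$ is subadditive, $F$ satisfies (H) on $\mathbb R^n$. The infimum can be taken over a countable dense set, so $F$ is measurable in $t$.

For $y\in\mathbb R^{n+2}$, let $\pi y$ be its coordinatewise projection onto $\{0\}\times[-R,R]^n\times\{0\}$. Define $G_0=G_{n+1}=0$ and
$$G_j(t,y)=F_j\big(t,(\pi y)_{1,\dots,n}\big)+(y-\pi y)_{j-1}+(y-\pi y)_{j+1}\qquad(1\le j\le n).$$
Both $\pi$ and $\mathrm{id}-\pi$ are coordinatewise nondecreasing and 1-Lipschitz. Hence $G$ satisfies (H) with $\ell$ in place of $\ell_0$. Also, $x$ solves $\dot y=G(t,y)$. It therefore suffices to find a periodic solution of this system with the two prescribed values.

Define the matrix $B$ by $(By)_0=(By)_{n+1}=0$ and $(By)_j=y_{j-1}+y_{j+1}$ otherwise. The difference $G(t,y)-By$ is bounded, uniformly in $y$, by an integrable function of $t$. So the time-one map $P$ differs from $\exp B$ by a bounded continuous map.

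It follows that
$$\Psi(y)=\big((Py-y)_{1,\dots,n},\ y_{i-1},\ y_i\big)$$
is a bounded continuous perturbation of the linear map $\Psi_0$ obtained by replacing $P$ with $\exp B$.

The map $\Psi_0$ is invertible. Indeed, $\Psi_0y=0$ implies $(\exp B-I)y=0$. The spectrum of $B$ is real, and the entire function $(\exp s-1)/s$ has no real zeros. Hence $By=0$. The recurrence $y_{j-1}+y_{j+1}=0$, together with $y_{i-1}=y_i=0$, gives $y=0$.

By Brouwer's theorem, a bounded continuous perturbation of a linear isomorphism is surjective. Take $e(0)\in\Psi^{-1}(0,\xi)$. ∎

### 3.2 Finding a leading site

Fix the following constants, which depend only on $n$ and $L$:
$$K=n+2,\qquad H=\lambda^{K+3},\qquad \kappa=\frac1{10\lambda^{K}H^n},\qquad \varepsilon=\frac{\kappa}{4\lambda(2K+1)},\qquad W=(2n)^n(2K+1).$$

**Lemma 5.** *There is $c=c(n,L)>0$ with the following property. Let $z\in\mathcal U$ be defined on $[0,W]$, with sites $1,\dots,n$ and $z(0)\neq0$. Then there are a site $i$, a sign $\sigma$, a number $\delta\ge c|z(0)|$, and an integer $k$ such that $[k-K,k+K]\subset[0,W]$ and*
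$$\sigma z_i\ge\delta,\qquad |z_j|\le\varepsilon\delta\quad(j<i)\qquad\text{on }[k-K,k+K].$$

*Proof.* Put
$$\Lambda=\lambda^W,\qquad D=3\Lambda^3/\varepsilon,\qquad c=1/(2\Lambda D^n),\qquad \theta_i=cD^{i-1}|z(0)|.$$
Suppose that $J_i=[s,s']\subset[0,W]$ has length at least $W/(2n)^{i-1}$, and that $|z_j|\le\theta_i$ on $J_i$ for all $j<i$. For $i=1$ we can take $J_1=[0,W]$.

Choose a linear system (3) for $z$, and delete the rows and columns with indices below $i$. Let $y$ and $\psi$ solve this truncated system, with $y(s)=(z_i(s),\dots,z_n(s))$ and $\psi(s)=(1,\dots,1)$. The deleted forcing term has modulus at most $\ell\theta_i$. Variation of constants and positivity give
$$|y_i-z_i|\le\Lambda\theta_i,\qquad \Lambda^{-1}\le\psi_i\le\Lambda\qquad\text{on }J_i.$$

Let $\rho=2\Lambda^2\theta_i/\varepsilon$. By Lemma 2(c), each of the functions $y_i\pm\rho\psi_i$ changes sign at most $n-1$ times. So there is a closed subinterval $J_{i+1}$, of length at least $W/(2n)^i\ge2K+1$, on which one of two alternatives holds.

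- For a fixed sign $\sigma$, we have $\sigma y_i\ge\rho\psi_i$. Then $\sigma z_i\ge\theta_i/\varepsilon$, and the lemma holds with $\delta=\theta_i/\varepsilon$.
- We have $|y_i|\le\rho\psi_i$. Then $|z_i|\le\theta_{i+1}$, and we continue with $i+1$.

If the second alternative occurred for every $i\le n$, we would have $|z|\le\theta_{n+1}=|z(0)|/(2\Lambda)$ on $J_{n+1}$. This contradicts (2). ∎

### 3.3 A forced drop

This is the main step. Its hypothesis constrains only two entries of $u(0)$, and the others may be arbitrarily large.

**Lemma 6.** *Let $u\in\mathcal U$ be defined on $[-K,K+1]$, with sites $0,\dots,n+1$. Put $z(t)=u(t+1)-u(t)$. Suppose that, for some $1\le i\le n$ and $\delta>0$,*
$$z_i\ge\delta,\qquad |z_j|\le\varepsilon\delta\quad(j<i)\qquad\text{on }[-K,K],$$
*and that*
$$\kappa\delta\le u_{i-1}(0)\le2\kappa\delta,\qquad -\tfrac23\delta\le u_i(0)\le-\tfrac13\delta. \tag{4}$$
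*Then $S(u(1))\le S(u(0))-2$.*

*Proof.* Put $\eta=\kappa\delta$, $\theta=\eta/(4\lambda)$ and $\beta=3\eta H^n$. Then $\lambda^K\beta<\delta/3$. For times in $[-K,K+1]$ and integers $k$, the hypotheses give
$$|u_j(t)-u_j(t')|\le\theta\qquad(j<i,\ t-t'\in\mathbb Z), \tag{5}$$
$$u_i(k)\le-\delta/3\quad(k\le0),\qquad u_i(k)\ge\delta/3\quad(k\ge1). \tag{6}$$

**Step 1: $|u_{i-1}|\le\beta$ on $[-K,K+1]$.**

For this step only, adjoin a site $-1$ with constant value $2\beta$. The enlarged function is still in $\mathcal U$.

There are at most $n-1$ numbers $|u_j(0)|$ with $0\le j\le i-2$. So for some $\rho=3\eta H^m$ with $0\le m<n$, none of them lies in $(\rho,H\rho]$. Note that $H\rho\le\beta$. Let $l\ge-1$ be the largest site $\le i-2$ with $|u_l(0)|>\rho$. Then $|u_l(0)|>H\rho$.

If $u_l(0)>0$, put $k_0=0$. Otherwise put $k_0=-K$ and, for this step only, replace $u$ by $-u$. By (4)–(6), at every integer $k$ with $k_0<k\le k_0+K$,
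$$u_l(k)\ge H\rho/2,\qquad u_i(k)\ge H\rho/2,\qquad |u_j(k)|\le2\rho\quad(l<j<i). \tag{7}$$

Put $r_k=2\rho\lambda^{k-k_0}$ and $r=2\rho\lambda^K$. By Lemma 2(a), the integers $S_{r_k}(u(k))$ do not increase with $k$. They lie in $[0,n+3]$, and $2K>n+3$. We may therefore fix $k$ with $k_0\le k<k_0+K$ such that
$$S_{r_{k+1}}(u(k+1))>S_{r_k}(u(k))-2. \tag{8}$$
Let $\gamma_l$ and $\gamma_i$ be the traces of $(l,k+1)$ and $(i,k+1)$ to time $k$. By (7), they carry values at least $h=H\rho/(2\lambda)$. Our choice of $H$ gives $h>5\lambda r$.

*Claim.* If $\tau\in[k,k+1]$ and $u_{i-1}<h$ on $[\tau,k+1]$, then $u_j(\tau)\ge-r$ for $j=i-2,i-1,i$.

Under this assumption, both traces avoid site $i-1$ during $[\tau,k+1]$. At time $\tau$, therefore, $\gamma_l$ lies in sites $\le i-2$ and $\gamma_i$ lies in sites $\ge i$. Suppose $u_j(\tau)<-r$ at one of the three sites. The trace of $(j,\tau)$ is negative, so it stays strictly between $\gamma_l$ and $\gamma_i$. At time $k$ it carries a value below $-r/\lambda\le-r_k$. By (7), Lemma 2(b) applies with threshold $r_k$ and contradicts (8). This proves the claim.

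On any such interval $[\tau,k+1]$, the claim holds at every time. Hence
$$\dot u_{i-1}\ge-\ell\,(|u_{i-1}|+2r)\ge-\ell\,(u_{i-1}+4r).$$
Since $u_{i-1}(k+1)\le2\rho\le r$, integration gives
$$-r\le u_{i-1}\le5\lambda r<h\qquad\text{on }[\tau,k+1].$$
By continuity, the interval therefore extends to all of $[k,k+1]$. Now (5) gives $|u_{i-1}|\le5\lambda r+\theta\le H\rho\le\beta$ on $[-K,K+1]$.

**Step 2: $u_i<0$ on $[-K,-K+1]$.**

Otherwise $u_i(-K+\tau)\ge0$ for some $\tau$, and (6) forces $0<\tau<1$. Then $u_i(-K+m+\tau)\ge\delta$ for $1\le m\le K-1$. Also $u_i(-K+m)\le-\delta/3$ for $1\le m\le K$.

These are $2K-1>n+1$ alternating values on $[-K,0]$, each of modulus greater than $\lambda^K\beta$. By Step 1, this contradicts Lemma 2(c).

**Step 3: two positive paths enclose $(i,0)$.**

By (4) and (5), $u_{i-1}(-K+1)\ge\eta/2$. Trace this point to time $-K$. The trace carries values at least $\eta/(2\lambda)>\theta$. By Step 2, it stays in sites $<i$. Shift it forward by $K$ periods. By (5), the result is a positive path from a site $<i$ at time $0$ to $(i-1,1)$.

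Next trace $(i,1)$ to time $0$. This trace carries values at least $\delta/(3\lambda)>\beta$, so by Step 1 it avoids site $i-1$. Since $u_i(0)<0$, it starts at a site $>i$.

Lemma 2(b), with threshold $0$, now gives the conclusion. ∎

### 3.4 Proof of Theorem 1(a)–(c)

**(a)** Let $z(t)=x(t+1)-x(t)$, so that $z\in\mathcal U$. For each integer $m\ge0$ with $z(m)\ne0$, apply Lemma 5 on $[m,m+W]$. We obtain $i_m$, $\sigma_m$, $\delta_m\ge c|z(m)|$, and an integer $k_m\in[m,m+W]$.

Let $Q_m$ be the set of $\xi\in\mathbb R^2$ such that
$$\sigma_m\big((x_{i_m-1}(k_m),x_{i_m}(k_m))-\xi\big)\in[\kappa\delta_m,2\kappa\delta_m]\times[-\tfrac23\delta_m,-\tfrac13\delta_m].$$
This rectangle has area $\kappa\delta_m^2/3$. It lies in $[-2R,2R]^2$, because $\delta_m\le R$.

Fix $i$ and $\xi$. Take $e$ from Lemma 4 and put $u=x-e$. Since $e$ is periodic, $u(t+1)-u(t)=z(t)$. If $i_m=i$ and $\xi\in Q_m$, then Lemma 6, applied to $\sigma_mu(k_m+\cdot)$, gives
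$$S(u(k_m+1))\le S(u(k_m))-2 .$$

The sequence $S(u(k))$ is nonincreasing and lies in $[0,n+2]$. So at most $(n+2)/2$ distinct values of $k_m$ occur in this way. Each comes from at most $W+1$ values of $m$.

Summing over $i$, every point of the plane lies in at most $n(n+2)(W+1)/2$ of the rectangles $Q_m$. Therefore
$$\frac{\kappa c^2}{3}\sum_m|z(m)|^2\le\sum_m\operatorname{area}Q_m\le 8n(n+2)(W+1)R^2 .$$
Together with (2), this proves (a).

**(b)** The functions $x(k+\cdot)$ are bounded and equicontinuous, and their limit points solve (1). By (a), the distance between consecutive terms tends to zero. Hence $\omega$ is nonempty, compact and connected, and each $p\in\omega$ satisfies $p(1)=p(0)$.

By Lemma 2(c), each of $z_1$ and $z_n$ is eventually nonnegative or eventually nonpositive. So $x_1(k+t)$ and $x_n(k+t)$ are eventually monotone in $k$, and they converge.

**(c)** Return to the original time variable and apply (a) with $T=1/(10\ell_0)$. Since $f$ is $3\ell_0$-Lipschitz, for $|t-s|\le T$ we have
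$$|\dot x(t)-\dot x(s)|\le(\exp(3/10)-1)\,|\dot x(s)|\le\tfrac12|\dot x(s)|.$$
Thus $|x((k+1)T)-x(kT)|\ge T|\dot x(s)|/2$ for every $s\in[kT,(k+1)T]$. Square, integrate in $s$, and sum over $k$. ∎

## 4. Proof of Theorem 2 and Theorem 1(d)

**Sufficiency.** Assume (ii). Let $m\geq 1$ be the largest site for which the links $m\to m-1\to\dots\to1$ all lie in $E$. By (ii), the links $m+1\to\dots\to n$ also lie in $E$.

Let $p,q\in\omega$ and $v=p-q$. By Theorem 1(b), $v$ is periodic and $v_1\equiv v_n\equiv0$. Suppose $v_1\equiv\dots\equiv v_j\equiv0$ with $j<m$. By Lemma 3, applied on the sites $>j$, the component $v_{j+1}$ vanishes identically or never vanishes. The second possibility contradicts $\dot v_j=0$ and the strictness of $j+1\to j$.

Hence $v_j\equiv0$ for $j\le m$. The same argument from the right handles $j>m$. So $\omega$ is a single point.

**Necessity.** We adapt the cancellation mechanism of [9]. If (ii) fails, the sites reachable from some site form an interval $M=\{l,\dots,r\}\subset\{2,\dots,n-1\}$. The links $l\to l-1$ and $r\to r+1$ are not in $E$. We construct a nonconvergent example in which every other link has a positive derivative.

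For $t\ge t_0$, with $t_0$ a large integer, put
$$g(t)=\frac1{\log t},\qquad w(t)=\sin\frac{\sqrt t}{\log^2t}.$$
Then $\dot g=h(g)$, where $h(s)=-s|s|\exp(-1/|s|)$ is smooth and odd.

Define $\chi(g(t))=\dot w(t)$, and $\chi(s)=0$ for $s\le0$. We have $\dot w\to0$ and $\ddot w=O(t^{-1}\log^{-4}t)$. Consequently
$$\chi'(g(t))=\ddot w(t)/\dot g(t)=O(\log^{-2}t).$$
So for large $t_0$, the function $\chi$ extends to a $C^1$ function on $\mathbb R$ with $|\chi'|<1$.

Divide the sites into the three blocks $\{j<l\}$, $M$ and $\{j>r\}$. Let $(\Delta x)_j=\sum_k(x_k-x_j)$, where $k$ runs over the neighbours of $j$ in its own block. Consider
$$\dot x_j=(\Delta x)_j+\mathbf 1_{j\notin M}\,h(x_j)+\mathbf 1_{j=l}\,x_{l-1}+\mathbf 1_{j=r}\big(x_{r+1}+\chi(x_{r+1})\big).$$
This autonomous $C^1$ system satisfies (H) on every cube and has the required strict links. It has a solution with
$$x_j=-g\quad(j<l),\qquad x_j=g\quad(j>r),\qquad \sum_{j\in M}x_j=w.$$
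The deviation of $(x_j)_{j\in M}$ from its mean solves an exponentially stable linear system with bounded input. Thus $x$ is bounded. It does not converge, because $w$ oscillates between $-1$ and $1$ while $\dot w\to0$. This proves Theorem 2.

**Optimality of the exponent.** Use the same example with $M=\{2\}$ and $T=1$. The increments of the phase of $w$ tend to zero. So for some $c'>0$ and all large $m$,
$$\sum_{t_0\le k<m}|w(k+1)-w(k)|\ge c'\sqrt m/\log^2m .$$
For $1\le\alpha<2$, Hölder's inequality gives
$$\sum_{t_0\le k<m}|w(k+1)-w(k)|^\alpha\ge (c')^\alpha\, m^{1-\alpha/2}\log^{-2\alpha}m\longrightarrow\infty .$$
Divergence for $0<\alpha<1$ follows. This proves Theorem 1(d). ∎

## 5. Proof of Theorem 3

In case (a), replace $x_j$ by $s_jx_j$, where $s_1=\pm1$ and $s_{j+1}=\nu_js_j$. The system keeps its Kolmogorov form and becomes cooperative on another orthant. In both cases, (H) now holds on a compact box containing the orbit.

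Suppose that $x$ does not converge. Let $j$ be the first site at which the members of $\omega$ do not all agree. By Theorem 1(b), $2\le j\le n-1$. For $k<j$, write $p_k$ for their common $k$-th component.

By Lemma 3, the $j$-th components of two members of $\omega$ are identical or never meet. So $p_j$ is determined by $s=p_j(0)$, and we denote it by $p_j^s$. Since $\omega$ is compact and connected, $s$ ranges over the nondegenerate interval
$$[s_-,s_+]=[\liminf_k x_j(k),\ \limsup_k x_j(k)].$$
The function $p_j^s$ depends continuously on $s$, and $p_j^s(t)$ is strictly increasing in $s$ for every $t$.

### (a) Kolmogorov systems

If $p_{j-1}\not\equiv0$, then it never vanishes. Equation $j-1$ then makes $g_{j-1}(t,p_{j-2},p_{j-1},p_j^s)$ independent of $s$, which contradicts strict monotonicity. Hence $p_{j-1}\equiv0$, and $x_{j-1}(t)\to0$.

If $x_{j-1}\equiv0$, then $(x_j,\dots,x_n)$ solves a closed system satisfying (H). Its first component converges by Theorem 1(b), contrary to the choice of $j$. So $x_{j-1}$ never vanishes. Choose $s_1$ so that $x_{j-1}>0$.

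Put
$$m_k=\max_{[k,k+1]}x_{j-1},\qquad J_k=\big(x_j(k),\ x_j(k+1)-\lambda m_k\big).$$
The interval $J_k$ may be empty.

Fix $s\in[s_-,s_+]$, choose $p\in\omega$ with $p_j(0)=s$, and put $u=x-p$. If $s\in J_k$, then $u_j(k)<0$ and $u_j(k+1)>\lambda m_k$. Also $0<u_{j-1}\le m_k$ on $[k,k+1]$. The trace of $(j,k+1)$ therefore avoids site $j-1$ and starts to the right of $j$. The constant path at site $j-1$ is positive. By Lemma 2(b), $S(u)$ drops by at least 2 during this period.

Thus each $s$ lies in at most $n/2$ of the intervals $J_k$, and
$$\sum_k\big|J_k\cap[s_-,s_+]\big|<\infty. \tag{9}$$

The function
$$\mu(s)=\int_0^1g_{j-1}\big(t,p_{j-2}(t),0,p_j^s(t)\big)\,dt$$
is continuous and strictly monotone. Choose a nondegenerate compact interval $J\subset(s_-,s_+)$ on which $\mu\ne0$. By compactness,
$$\log\frac{x_{j-1}(k+1)}{x_{j-1}(k)}=\mu(x_j(k))+o(1)\qquad\text{as }k\to\infty\text{ with }x_j(k)\in J.$$

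Consider a late run of consecutive integers $k',\dots,k''$ with $x_j(k)\in J$. Along it, $x_{j-1}(k)$ increases or decreases geometrically, at a rate bounded away from zero. Also $m_k\le Cx_{j-1}(k)$, since $g$ is bounded along the orbit. Hence, uniformly in the length of the run,
$$\sum_{k=k'}^{k''}m_k\le C'\sup_{k\ge k'}x_{j-1}(k)\longrightarrow0\qquad(k'\to\infty). \tag{10}$$

The sequence $x_j(k)$ crosses $J$ upward infinitely often, and its increments tend to zero. So there are arbitrarily late such runs with
$$\tfrac12|J|\le x_j(k'')-x_j(k')\le\sum_{k=k'}^{k''-1}\big(|J_k|+\lambda m_k\big).$$
In this sum $J_k\subset J$. By (9) and (10), the right side tends to zero. This is a contradiction. ∎

### (b) Neural chains

Since $b_{j-1}>0$, equation $j-1$ shows that $\phi_j$ is constant on $[p_j^{s_-}(t),p_j^{s_+}(t)]$ for each $t$. For $p,q\in\omega$ and $v=p-q$, it follows that $(v_{j+1},\dots,v_n)\in\mathcal U$.

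If $v_{j+1}$ vanishes once, it vanishes identically by Lemma 3. Then $\dot v_j=-d_jv_j$, and periodicity gives $v_j\equiv0$. Thus
$$p_{j+1}(t)=q_{j+1}(t)\text{ for some }t\quad\Longrightarrow\quad p_j\equiv q_j. \tag{11}$$

By (11), the maximum and minimum of $p_{j+1}(0)$ over $\omega$ correspond to at most two values of $s$. Choose $p\in\omega$ with $p_j(0)\in(s_-,s_+)$ different from both, and put $u=x-p$. Then $u_{j+1}$ changes sign infinitely often.

We claim that, for some $\epsilon_0>0$ and all large $t$,
$$|u_{j+1}(t)|\le\epsilon_0\quad\Longrightarrow\quad\phi_j(x_j(t))=\phi_j(p_j(t)).$$
Otherwise the equality fails along a sequence $t_m\to\infty$ with $u_{j+1}(t_m)\to0$. Write $t_m=k_m+\tau_m$, with $k_m$ an integer and $\tau_m\in[0,1]$. Passing to a subsequence, assume $\tau_m\to\tau$ and $x(k_m+\cdot)\to q\in\omega$.

Then $q_{j+1}(\tau)=p_{j+1}(\tau)$, so $q_j\equiv p_j$ by (11). Both $x_j(t_m)$ and $p_j(t_m)$ therefore tend to $p_j(\tau)$, near which $\phi_j$ is constant. This contradiction proves the claim.

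Since $x$ is bounded, the claim gives
$$|\phi_j(x_j)-\phi_j(p_j)|\le C|u_{j+1}|\qquad\text{for large }t.$$
So $(u_{j+1},\dots,u_n)$ eventually belongs to the class $\mathcal U$ defined with a larger $\ell$. By Lemma 2(c), $u_{j+1}$ changes sign only finitely often for large $t$. This is a contradiction. ∎
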